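\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\no}[1]{\left\| #1 \right\|}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniform Sobolev Bounds for the Periodic dNLS Equation]{A Short Proof of Uniform Sobolev Bounds for the Periodic Derivative Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the derivative nonlinear Schr\"odinger equation on the circle with data in $H^s(\T)$, $s\geq 1$, are shown to stay bounded in $H^s(\T)$ as long as they stay bounded in $H^1(\T)$. This gives a short proof of the polynomial growth bound of Isom, Mantzavinos and Stefanov, with the power of time removed. The proof takes a finite difference, in the spectral parameter, of a conserved quantity defined through a scalar Riccati equation.
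\end{abstract}

\maketitle

\section{Introduction and Results}

This note concerns the long-time behavior of Sobolev norms in the periodic initial value problem for the derivative nonlinear Schr\"odinger (dNLS) equation,
\begin{subequations}\label{dnls}
\begin{align}
&u_t-iu_{xx}=\partial_x(|u|^2u),\quad x\in\T=\R/2\pi\Z,\ t\in\R,\label{dnls-eq}\\
&u(x,0)=u_0(x)\in H^s(\T).
\end{align}
\end{subequations}
The equation originates in plasma physics \cite{mmot}, and its Lax pair was found by Kaup and Newell \cite{kn}. Herr \cite{herr} solved \eqref{dnls} locally in time for $s\geq 1/2$, and globally for $s\geq 1$ when the mass $\int_\T|u_0|^2dx$ is small. Mosincat and Oh \cite{mo} allowed any mass below $4\pi$, and a recent preprint of Bahouri and Perelman \cite{bp} removes the restriction altogether.

For Herr's global solutions, the main theorem of Isom, Mantzavinos and Stefanov \cite[Theorem 1.4]{ims} states that, for every real $s\geq1$ and every small $\varepsilon>0$,
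\begin{equation}\label{poly}
\no{u(t)}_{H^s}\leq C(\varepsilon,s,\no{u_0}_{H^s})\,(1+|t|)^{2(s-1)+\varepsilon},\quad t\in\R.
\end{equation}
Our purpose is to give an elementary proof of \eqref{poly}, which in fact yields the exponent zero.

\vskip 3mm
\noindent\textbf{Notation.} The following conventions are used throughout.
\begin{itemize}
\item The relation $a\lesssim_s b$ means $a\leq Cb$ with $C$ depending on $s$ alone, and $a\sim_s b$ means $a\lesssim_s b\lesssim_s a$.
\item We put $\widehat f(\xi)=\frac1{2\pi}\int_\T e^{-i\xi x}f(x)\,dx$ for $\xi\in\Z$. For $K\geq1$,
\[
\no{f}_{L^2}^2=\sum_{\xi}|\widehat f(\xi)|^2,\qquad
\no{f}_{H^s_K}^2=\sum_{\xi}(K+|\xi|)^{2s}|\widehat f(\xi)|^2,\qquad
\no{f}_{H^s}=\no{f}_{H^s_1}.
\]
\item The Wiener algebra $W$ has the norm $\no{f}_W=\sum_\xi|\widehat f(\xi)|$, which satisfies $\no{fg}_W\leq\no{f}_W\no{g}_W$. Since $\sum_\xi(K+|\xi|)^{-2}\leq 3/K$, the Cauchy--Schwarz inequality gives
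\begin{equation}\label{wiener}
\no{f}_W^2\leq \frac3K\no{f}_{H^1_K}^2 .
\end{equation}
All of these norms are unchanged by complex conjugation of $f$.
\end{itemize}
\vskip 2mm

The only results on dNLS that we import are the two below, which also define the solutions appearing in \eqref{poly}.

\begin{theorem}[Local existence -- \cite{herr}, Theorem 1.1]\label{lwp}
Let $s\geq1/2$ and $r>0$. There is $T=T(r)>0$ such that, for each $u_0\in H^s(\T)$ with $\no{u_0}_{H^{1/2}}<r$, problem \eqref{dnls} has a solution $u\in C([-T,T];H^s(\T))$ which is a limit of smooth solutions in that space. It is unique in the class $\mathcal X^T_s$ defined in \cite{herr}.
\end{theorem}

By a \emph{solution} on an interval $I$ we mean a function which, near each time in $I$, is given by Theorem \ref{lwp}.

\begin{theorem}[Global existence -- \cite{herr}; see also \cite{ims}, Corollary 1.1]\label{gwp}
Let $u_0\in H^s(\T)$, $s\geq1$, have sufficiently small $L^2$ norm. Then the solution belongs to $C(\R;H^s(\T))$, and $\sup_{t\in\R}\no{u(t)}_{H^1}\leq C(\no{u_0}_{H^1})$.
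\end{theorem}

Our first result replaces the $H^s$ norm by a comparable quantity that is exactly conserved.

\begin{theorem}[Conserved energy]\label{energy}
Let $s\geq1$ and $K\geq1$. On the set of $f\in H^s(\T)$ with $\no{f}_W^2\leq K/8$ there is a functional $\mathcal E=\mathcal E_{s,K}$ such that
\begin{equation}\label{equiv}
\mathcal E(f)\sim_s\no{f}_{H^s_K}^2,
\end{equation}
and $\mathcal E(u(t))$ is independent of $t$ for every solution $u\in C(I;H^s(\T))$ that remains in this set.
\end{theorem}

The main result is an immediate consequence.

\begin{theorem}[Uniform bound]\label{main}
Let $s\geq1$, and let $u\in C(I;H^s(\T))$ be a solution of \eqref{dnls} on an interval $I\ni0$ with $B:=\sup_{t\in I}\no{u(t)}_{H^1}<\infty$. Then
\begin{equation}\label{main-est}
\sup_{t\in I}\no{u(t)}_{H^s}\lesssim_s\no{u_0}_{H^s}+B^{2s}\no{u_0}_{L^2}.
\end{equation}
In particular, the global solutions of Theorem \ref{gwp} satisfy
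\begin{equation}\label{uniform}
\sup_{t\in\R}\no{u(t)}_{H^s}\leq C(s,\no{u_0}_{H^1})\no{u_0}_{H^s},
\end{equation}
and therefore they satisfy \eqref{poly} for all $s\geq1$, $\varepsilon>0$ and $t\in\R$.
\end{theorem}

\begin{remark}
No smallness is assumed in \eqref{main-est}. According to \cite[Theorem 1]{bp}, after a rescaling and the reflection $x\mapsto-x$, the conclusion of Theorem \ref{gwp} holds for data of any size. Given that result, so does \eqref{uniform}. Nothing below depends on \cite{bp}.
\end{remark}

The proof of \eqref{poly} in \cite{ims} belongs to the line of work begun by Bourgain \cite{bourgain} and Staffilani \cite{staffilani}. It derives a nonlinear smoothing estimate from gauge transformations, a normal form reduction and multilinear estimates in $X^{s,b}$ spaces, and then iterates that estimate in time. It does not rely on complete integrability. Our argument does rely on integrability, and it neither uses nor recovers the smoothing estimate.

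The idea of producing fractional Sobolev norms by integrating a conserved quantity over the spectral parameter is due to Koch and Tataru \cite{kt} and to Killip, Vi\c{s}an and Zhang \cite{kvz}. The latter also take differences between values of the parameter. For dNLS, this approach gave bounds for $0<s<1/2$ on the line and the circle in the works of Klaus and Schippa \cite{ks} and of Killip, Ntekoume and Vi\c{s}an \cite{knv}, and it is suggested in \cite{ks} that higher regularities should be accessible. The closest result to ours is that of Bahouri, Leslie and Perelman \cite{blp}, who proved uniform bounds for all $s\geq1/2$ on the line. They subtract the polynomial conservation laws from the logarithm of a perturbation determinant, and they estimate the remainder by expanding the symbol of the resolvent of the Lax operator.

We follow the general plan of these papers, with two simplifications. First, the determinant is replaced by the solution of a scalar Riccati equation. This is a classical way to generate conservation laws \cite{mgk,wsk}, and it was recently used for the cubic NLS equation by Klaus \cite{klaus}. Its advantage here is that every term of the resulting series is an explicit product of factors $(1+iz\eta)^{-1}$, where $z$ is the parameter and $\eta$ is a frequency. Second, we apply a central difference of high order in $z$, so the polynomial conservation laws cancel without ever being computed. A single use of Cauchy's estimates then controls all the nonlinear terms, for integer and non-integer $s$ alike.

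\vskip 3mm
\noindent\textbf{Structure of the paper.} Section \ref{s-riccati} solves the Riccati equation and verifies the associated conservation law. The finite difference is estimated in Section \ref{s-apriori}. Theorems \ref{energy} and \ref{main} are deduced in Sections \ref{s-energy} and \ref{s-main}, respectively.

\section{The Riccati Equation and a Conservation Law}\label{s-riccati}

Fix $K\geq1$, and let $z\in\R$ and $f\in W$ satisfy
\begin{equation}\label{domain}
|z|\leq 1/K,\qquad \no{f}_W^2\leq K/4.
\end{equation}
We construct a periodic solution of
\begin{equation}\label{riccati}
g+zg_x=f+\tfrac{iz}{2}\,\overline f g^2 .
\end{equation}
The operator $R_z=(1+z\partial_x)^{-1}$ has the symbol $(1+iz\xi)^{-1}$. Thus it has norm at most one on $W$ and is strongly continuous in $z$. Define
\begin{equation}\label{series}
g_0=R_zf,\qquad g_n=R_z\sum_{j+k=n-1}g_j\,\overline f\,g_k\quad(n\geq1),\qquad
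g=\sum_{n=0}^\infty\left(\tfrac{iz}{2}\right)^ng_n .
\end{equation}
By induction, $\no{g_n}_W\leq c_n\no{f}_W^{2n+1}$, where $c_0=1$ and $c_n=\sum_{j+k=n-1}c_jc_k$. These are the Catalan numbers, so $c_n\leq4^n$, and the $n$th term of the series for $g$ has norm at most $2^{-n}\no{f}_W$. Hence the series converges in $W$ uniformly on the set \eqref{domain}, and $g$ is continuous in $(z,f)$ there. Multiplying out the series gives $g=R_z(f+\frac{iz}2\overline fg^2)$, which is \eqref{riccati}. In particular, $g\in C^1(\T)$ when $z\neq0$.

The quantity of interest is
\begin{equation}\label{A-def}
A(z;f)=\frac1{2\pi}\int_\T\overline fg\,dx=\sum_{n=0}^\infty A_n(z;f),\qquad
A_n(z;f)=\left(\tfrac{iz}2\right)^n\frac1{2\pi}\int_\T\overline fg_n\,dx .
\end{equation}
It is continuous on the set \eqref{domain}, and $A(0;f)=\no{f}_{L^2}^2$. The next proposition is a form of the classical invariance of the Floquet discriminant, which we prove for completeness.

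\begin{proposition}\label{conservation}
Let $u\in C(I;H^1(\T))$ be a solution of \eqref{dnls-eq} with $\no{u(t)}_W^2\leq K/8$ on $I$. Then $A(z;u(t))$ is independent of $t$ for every $z\in[-1/K,1/K]$.
\end{proposition}

\begin{proof}
Locally in time, $u$ is a limit in $C_tH^1_x$, and hence in $C_tW$, of smooth solutions. By the continuity of $A$, it suffices to treat $z\neq0$ and a smooth solution with $\no{u(t)}_W^2\leq K/4$.

Put $\kappa=1/z$ and $q=iu_x+|u|^2u$, so that \eqref{dnls-eq} reads $u_t=q_x$. In a suitable normalization, the Kaup--Newell pair is
\[
U=\begin{pmatrix}-\frac\kappa2&\kappa u\\[1mm] -\frac i2\overline u&\frac\kappa2\end{pmatrix},\qquad
V=\begin{pmatrix}\alpha&\kappa\beta\\[1mm] -\frac i2\widetilde\beta&-\alpha\end{pmatrix},
\]
where $\alpha=\frac\kappa2(i\kappa-|u|^2)$, $\beta=q-i\kappa u$ and $\widetilde\beta=\overline q-i\kappa\overline u$. Substituting these definitions gives
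\[
\alpha_x=-\tfrac{i\kappa}2\big(u\widetilde\beta-\overline u\beta\big),\qquad
\beta_x+\kappa\beta+2\alpha u=q_x=u_t,\qquad
\widetilde\beta_x-\kappa\widetilde\beta-2\alpha\overline u=\overline q_x=\overline u_t .
\]
These identities say that the $(1,1)$, $(1,2)$ and $(2,1)$ entries of the traceless matrix $U_t-V_x+UV-VU$ vanish. Hence that matrix is zero.

Let $\Psi(x,t)$ solve $\Psi_x=U\Psi$ with $\Psi(0,t)=\mathrm{Id}$, and put $\Phi(t)=\Psi(2\pi,t)$. Since $\tr U=0$, we have $\det\Phi=1$. The matrix $Z=\Psi_t-V\Psi$ satisfies
\[
Z_x=UZ+(U_t-V_x+UV-VU)\Psi=UZ,\qquad Z(0,t)=-V(0,t),
\]
and so $Z(x,t)=-\Psi(x,t)V(0,t)$. At $x=2\pi$ this reads $\Phi_t=V(0,t)\Phi-\Phi V(0,t)$. Therefore $\tr\Phi$ is constant in time.

Now fix $t$ and let $g$ be given by \eqref{series} with $f=u(t)$. By \eqref{riccati}, the vector
\[
\psi(x)=e^{\theta(x)}\begin{pmatrix}g(x)\\1\end{pmatrix},\qquad
\theta(x)=\int_0^x\left(\tfrac\kappa2-\tfrac i2\overline ug\right)dy,
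\]
solves $\psi_x=U\psi$. As $g$ is periodic, $\Phi\psi(0)=\psi(2\pi)=e^{\theta(2\pi)}\psi(0)$. The eigenvalues of $\Phi$ are thus $e^{\pm\theta(2\pi)}$, whence
\[
\tr\Phi=2\cosh\big(\pi\kappa-i\pi A(z;u(t))\big).
\]
The level sets of $\cosh$ are discrete and $A(z;u(t))$ is continuous in $t$, so it is constant.
\end{proof}

\section{A Priori Estimates}\label{s-apriori}

Fix $s\geq1$ and let $m$ be the least integer with $2m\geq2s+1$. For a function $F$ of the variable $z$ and for $h>0$, we use the central difference
\[
\Delta_hF=\sum_{j=-m}^m(-1)^j\binom{2m}{m+j}F(jh).
\]
Clearly $|\Delta_hF|\leq4^m\sup_{-mh\leq z\leq mh}|F(z)|$. By the binomial theorem,
\begin{equation}\label{binomial}
\Delta_h\big[e^{-i\lambda z}\big]=(2-2\cos h\lambda)^m .
\end{equation}
Expanding both sides in powers of $\lambda$ shows that $\Delta_h$ annihilates polynomials of degree less than $2m$. We apply $\Delta_h$ first to the quadratic part of $A$ and then to the rest.

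\begin{lemma}\label{quadratic}
There is an even continuous function $\phi$, with $0<\phi(y)\lesssim_s\min\{1,y^{2m}\}$ for $y\neq0$ and $\phi(0)=0$, such that
\[
\Delta_hA_0(\cdot\,;f)=\sum_\xi\phi(h\xi)|\widehat f(\xi)|^2 .
\]
\end{lemma}

\begin{proof}
We have $A_0(z;f)=\sum_\xi(1+iz\xi)^{-1}|\widehat f(\xi)|^2$ and $(1+iz\xi)^{-1}=\int_0^\infty e^{-\tau}e^{-iz\xi\tau}d\tau$. By \eqref{binomial}, the identity holds with
\[
\phi(y)=\int_0^\infty e^{-\tau}(2-2\cos y\tau)^m\,d\tau .
\]
The upper bound follows from $2-2\cos x\leq\min\{4,x^2\}$.
\end{proof}

\begin{lemma}\label{higher}
There is a constant $C_s$, depending only on $s$, such that if $f\in H^s(\T)$, $\no{f}_W^2\leq K/8$ and $0<h\leq1/(mK)$, then
\[
\big|\Delta_h(A-A_0)(\cdot\,;f)\big|\leq C_s\,K\,h^{2s+1}\no{f}_{H^s_K}^2 .
\]
\end{lemma}

\begin{proof}
Let $n\geq1$, and write $f_\ell=f$ for odd $\ell$ and $f_\ell=\overline f$ for even $\ell$. Inserting Fourier series into \eqref{series} and \eqref{A-def} gives
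\begin{equation}\label{multilinear}
A_n(z;f)=\sum_{\xi_1+\dots+\xi_{2n+2}=0}\left(\tfrac{iz}2\right)^np_n(z;\xi_1,\dots,\xi_{2n+1})\prod_{\ell=1}^{2n+2}\widehat{f_\ell}(\xi_\ell),
\end{equation}
where $p_0(z;\xi_1)=(1+iz\xi_1)^{-1}$ and
\[
p_n(z;\xi_1,\dots,\xi_{2n+1})=\sum_{j+k=n-1}\frac{p_j(z;\xi_1,\dots,\xi_{2j+1})\,p_k(z;\xi_{2j+3},\dots,\xi_{2n+1})}{1+iz(\xi_1+\dots+\xi_{2n+1})}.
\]
By induction, $p_n$ is a sum of $c_n\leq4^n$ products. Each product has $2n+1$ factors of the form $(1+iz\eta)^{-1}$, with $\eta$ a sum of consecutive $\xi_\ell$.

Fix the frequencies, and set $F(z)=(iz/2)^np_n$ and $N=K+\sum_{\ell=1}^{2n+2}|\xi_\ell|$. Every $\eta$ satisfies $|\eta|\leq N$. Hence each factor has modulus at most $1$ for real $z$, and at most $2$ for complex $z$ with $|z|\leq1/(2N)$. It follows that $F$ is holomorphic near this disc and
\begin{equation}\label{F-bounds}
|F(z)|\leq(2|z|)^n\quad\text{for }z\in\R,\qquad\quad
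|F(z)|\leq2\,(4/N)^n\quad\text{for }z\in\mathbb C,\ |z|\leq\tfrac1{2N}.
\end{equation}
We claim that
\begin{equation}\label{symbol}
|\Delta_hF|\lesssim_s(4/K)^{n-1}\,h^{2s+1}N^{2s}.
\end{equation}
Put $\rho=2mhN$. If $\rho\geq1/2$, the first bound in \eqref{F-bounds} and $mh\leq1/K$ give
\[
|\Delta_hF|\leq4^m(2mh)^n\lesssim_s(4/K)^{n-1}h\lesssim_s(4/K)^{n-1}h\rho^{2s}.
\]
If $\rho<1/2$, we expand $F$ in its Taylor series at the origin. The terms of degree less than $2m$ are annihilated by $\Delta_h$. By Cauchy's estimates and the second bound in \eqref{F-bounds}, the term of degree $k$ is at most $2(4/N)^n\rho^k$ for $|z|\leq mh$. Since $2m\geq2s+1$ and $N\geq K$,
\[
|\Delta_hF|\leq4^m\cdot2\,(4/N)^n\sum_{k\geq2m}\rho^k\lesssim_s(4/N)^n\rho^{2s+1}\lesssim_s(4/K)^{n-1}h\rho^{2s}.
\]
This proves \eqref{symbol} in both cases.

Next we share $N^{2s}$ between two factors of \eqref{multilinear}. Let $\xi_a$ and $\xi_b$, $a\neq b$, be the frequencies of largest and second largest modulus. The frequencies add up to zero, so $|\xi_a|\leq\sum_{\ell\neq a}|\xi_\ell|\leq(2n+1)|\xi_b|$. Thus $N\leq6n(K+|\xi_b|)$, and
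\[
N^{2s}\leq(6n)^{2s}(K+|\xi_a|)^s(K+|\xi_b|)^s .
\]
There are at most $12n^2$ possible pairs $(a,b)$. For each pair, we freeze the other $2n$ frequencies, apply the Cauchy--Schwarz inequality in $\xi_a$, and then sum over the frozen ones. This gives
\[
\sum_{\xi_1+\dots+\xi_{2n+2}=0}(K+|\xi_a|)^s(K+|\xi_b|)^s\prod_{\ell=1}^{2n+2}|\widehat{f_\ell}(\xi_\ell)|
\leq\no{f}_W^{2n}\no{f}_{H^s_K}^2\leq(K/8)^n\no{f}_{H^s_K}^2 .
\]
Together with \eqref{multilinear} and \eqref{symbol}, we obtain
\[
|\Delta_hA_n(\cdot\,;f)|\lesssim_sn^{2s+2}\,2^{-n}\,K\,h^{2s+1}\no{f}_{H^s_K}^2,
\]
and summing over $n\geq1$ finishes the proof.
\end{proof}

\section{Conserved Energy: Proof of Theorem \ref{energy}}\label{s-energy}

Since $0<2s<2m$, Lemma \ref{quadratic} shows that the numbers
\[
\gamma=\int_0^1\phi(y)\,\frac{dy}{y^{2s+1}},\qquad\Gamma=\int_0^\infty\phi(y)\,\frac{dy}{y^{2s+1}}
\]
are positive and finite. They depend only on $s$, as does $\delta=\min\{1/m,\ 4^{-s}\gamma/(2C_s)\}$. We define
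\begin{equation}\label{E-def}
\mathcal E(f)=\gamma\,(K/\delta)^{2s}\no{f}_{L^2}^2+\operatorname{Re}\int_0^{\delta/K}\Delta_hA(\cdot\,;f)\,\frac{dh}{h^{2s+1}} .
\end{equation}
The integral converges absolutely by Lemmas \ref{quadratic} and \ref{higher}. The functional $\mathcal E$ involves only the values $A(z;f)$ with $|z|\leq m\delta/K\leq1/K$, including $A(0;f)=\no{f}_{L^2}^2$. It is therefore conserved, by Proposition \ref{conservation}.

It remains to prove \eqref{equiv}. By Lemma \ref{quadratic} and the substitution $y=h|\xi|$, replacing $A$ with $A_0$ in \eqref{E-def} produces $\sum_\xi\omega(\xi)|\widehat f(\xi)|^2$, where
\[
\omega(\xi)=\gamma\,(K/\delta)^{2s}+|\xi|^{2s}\int_0^{\delta|\xi|/K}\phi(y)\,\frac{dy}{y^{2s+1}} .
\]
For $|\xi|\geq K/\delta$ the last integral is at least $\gamma$. Hence $\omega(\xi)\geq\gamma\max\{K/\delta,|\xi|\}^{2s}$ for all $\xi$, and
\[
4^{-s}\gamma\,(K+|\xi|)^{2s}\leq\omega(\xi)\leq\Gamma\delta^{-2s}(K+|\xi|)^{2s}.
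\]
On the other hand, Lemma \ref{higher} and the choice of $\delta$ give
\[
\Big|\mathcal E(f)-\sum_\xi\omega(\xi)|\widehat f(\xi)|^2\Big|
\leq C_sK\no{f}_{H^s_K}^2\int_0^{\delta/K}dh\leq\tfrac12\,4^{-s}\gamma\no{f}_{H^s_K}^2 .
\]
The last two displays imply \eqref{equiv}. \qed

\section{Uniform Bound: Proof of Theorem \ref{main}}\label{s-main}

Take $K=1+24B^2$. The case $K=1$ of \eqref{wiener} gives $\no{u(t)}_W^2\leq3B^2\leq K/8$ for all $t\in I$. By Theorem \ref{energy},
\[
\no{u(t)}_{H^s}^2\leq\no{u(t)}_{H^s_K}^2\sim_s\mathcal E(u(t))=\mathcal E(u_0)\sim_s\no{u_0}_{H^s_K}^2\lesssim_s\no{u_0}_{H^s}^2+B^{4s}\no{u_0}_{L^2}^2,
\]
which is \eqref{main-est}. For the solutions of Theorem \ref{gwp} we have $I=\R$ and $B\leq C(\no{u_0}_{H^1})$, so \eqref{uniform} follows. Since $(1+|t|)^{2(s-1)+\varepsilon}\geq1$, so does \eqref{poly}. \qed

\begin{remark}
For small mass, the $H^1$ bound can itself be recovered from Theorem \ref{energy}. The case $s=1$ of that theorem gives an absolute constant $L\geq1$ such that $\no{u(t)}_{H^1_K}\leq L\no{u_0}_{H^1_K}$ on any interval containing $0$ on which $\no{u}_W^2\leq K/8$. Suppose that $0<\no{u_0}_{L^2}\leq1/(14L)$ and choose $K=\no{u_0}_{H^1}/\no{u_0}_{L^2}\geq1$. Then $\no{u_0}_{H^1_K}\leq2K\no{u_0}_{L^2}$. By \eqref{wiener}, the estimate
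\[
\no{u(t)}_W^2\leq12L^2K\no{u_0}_{L^2}^2\leq K/16
\]
holds at $t=0$ and on every such interval. By continuity, it holds as long as the solution exists. The $H^1$ norm is then bounded, and Theorem \ref{lwp} shows that the solution is global. Moreover, $K^s\no{u_0}_{L^2}\leq\no{u_0}_{H^s}$ by H\"older's inequality, so Theorem \ref{energy} yields
\[
\sup_{t\in\R}\no{u(t)}_{H^s}\lesssim_s\no{u_0}_{H^s},\qquad s\geq1.
\]
\end{remark}

\end{document}
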